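\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}
\renewcommand{\phi}{\varphi}

\title{A short proof of the uniqueness of\\ rational real algebraic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas and Huisman proved that a rational real algebraic surface is
determined, up to algebraic diffeomorphism, by the topology of its real
locus. We give a short proof that uses only textbook facts about surfaces.
One explicit map of the plane shows that blow-ups of the sphere are
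homogeneous. This replaces both the removal of infinitely near points and
the $n$-transitivity theorems for the torus or the sphere in the earlier
proofs. The Minimal Model Program and the theory of real Del Pezzo surfaces
are not needed either.
\end{abstract}

\begin{quote}\small
\textit{MSC 2020:} 14P25, 14E07, 14J26\hfill\break
\textit{Keywords:} Real algebraic surface, rational model, algebraic
diffeomorphism, homogeneity, adjunction
\end{quote}

\section{Introduction}

Let $S$ be a compact connected topological surface without boundary. A
\emph{rational model} of $S$ is a nonsingular projective real algebraic
surface $X$, birational to $\P^2$ over $\R$, whose real locus $X(\R)$ is
homeomorphic to $S$. Comessatti found that orientable surfaces of genus at
least $2$ have no such model~\cite{Co14}. Every other surface has one. For
the torus one takes $\P^1\times\P^1$, and for the sphere the quadric
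$\S^2\subset\P^3$ with affine equation $x^2+y^2+z^2=1$. Blowing up $n$ real
points of $\S^2$ gives a model of the connected sum of $n$ real projective
planes.

A blow-up whose center has no real point leaves the real locus unchanged.
Models are therefore compared as follows.

\begin{dfn}\label{dfiso}
\emph{Isomorphism of models}, written $X\sim Y$, is the equivalence relation
generated by isomorphisms of real algebraic surfaces and by blow-ups at pairs
of nonreal conjugate points.
\end{dfn}

An \emph{algebraic diffeomorphism} from $X$ to $Y$ is a real birational map
$f\colon X\dashrightarrow Y$ such that $f$ and $f^{-1}$ are defined at all
real points. Such a map exists exactly when $X\sim Y$ (Lemma~\ref{lelift}).

Mangolte proved that all rational models of the Klein bottle are isomorphic,
and asked what happens in higher genus~\cite{Ma06}. Biswas and Huisman gave
the answer~\cite[Theorem~1.2]{BH}.

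\begin{thm}\label{thmain}
Let $S$ be a compact connected topological surface without boundary.
\begin{enumerate}
\item If $S$ is orientable of genus at least $2$, it has no rational model.
\item In all other cases $S$ has a rational model, and this model is unique
up to isomorphism of models.
\end{enumerate}
\end{thm}

The simplest proof we know of is due to Huisman and Mangolte~\cite{HM}; it is
the one presented in the survey~\cite{Ma17}. It has three steps.
\begin{itemize}
\item The real Minimal Model Program reduces the problem to iterated blow-ups
of $\S^2$. This step is taken over from~\cite[Theorem~3.1]{BH}. It uses the
topology of minimal real Del Pezzo surfaces of degrees $1$ and $2$, which is
the hard case of~\cite[Theorem~2.2]{Ko}.
\item An induction on a forest of infinitely near points replaces the centers
by distinct points of the sphere~\cite[Theorem~3.1]{HM}.
\item Algebraic diffeomorphisms are shown to act $n$-transitively on the
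sphere, by means of an inversion, two families of parallels, and
interpolation along each family~\cite[Theorem~2.3]{HM}.
\end{itemize}
The original proof has the same shape, with $n$-transitivity on the torus and
a Cremona transformation of degree $5$ in the last step.

We replace the last two steps by a statement about a single point.

\begin{thm}\label{thhom}
Let $X$ be the blow-up of $\S^2$ at finitely many distinct real points. Then
the algebraic diffeomorphisms of $X$ act transitively on $X(\R)$.
\end{thm}

It follows that the next blow-up of $X$ does not depend, as a model, on its
real center, whether or not that center lies on an exceptional curve. So
infinitely near points need no treatment, and two configurations of centers
never have to be compared.

Theorem~\ref{thhom} is a special case of~\cite[Theorem~1.4]{HM}, which is
deduced there from the last two steps above. Our observation is that it has a
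direct proof of a few lines. Two points of the plane lie on a circle that
avoids any given finite set of other points, and one twist along the
concentric circles takes the first point to the second while fixing that set.
Two ideas in this argument come from~\cite{HM}: twisting along circles, done
there on the sphere, and viewing an exceptional curve over the sphere as a
line of $\P^2(\R)$.

For the first step we need only Comessatti's list of minimal rational real
surfaces (\cite{Co12}; see also~\cite[Section~2]{BM}). We prove it from
Riemann--Roch. The method, termination of adjunction followed by the choice
of a divisor of least degree, is classical; see~\cite[Chapter~V]{Be} over
$\C$, and~\cite{Is} for minimal surfaces over arbitrary fields. A count of
discriminants takes the place of the study of Del Pezzo surfaces. A reader
who grants the list, as is done in~\cite{HM}, may skip this part.

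Section~\ref{seblow} fixes notation and recalls three elementary
isomorphisms. Section~\ref{semin} contains the proof of Comessatti's list.
Theorem~\ref{thhom} is proved in Section~\ref{sehom}, and
Theorem~\ref{thmain} in Section~\ref{semain}.

\section{Blow-ups, quadrics and Hirzebruch surfaces}\label{seblow}

Algebraic surfaces are nonsingular, projective and geometrically connected.
Surfaces, maps, divisors and members of linear systems are defined over $\R$
unless they are called complex. A \emph{curve} is a prime divisor over $\R$.
Over $\C$ it either stays irreducible or splits as $\Gamma+\overline\Gamma$.
A divisor is \emph{nef} if it has nonnegative degree on every curve.

A \emph{blow-up} has as center a real point or a pair of nonreal conjugate
points. In the first case it replaces a disc of the real locus by a M\"obius
band. We write $B_F(X)$ for the result of blowing up a finite subset $F$ of
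$X(\R)$, and $\F_d$ for the Hirzebruch surface
$\P(\SO_{\P^1}\oplus\SO_{\P^1}(d))$, where $d\geq0$. Thus
$\F_0=\P^1\times\P^1$, and $\F_1$ is the blow-up of $\P^2$ at a real point.

Besides Riemann--Roch and the genus formula, we use the following standard
facts~\cite[Chapters~II and~III]{Be}. The first two pass from $\C$ to $\R$ by
treating conjugate points and curves simultaneously.
\begin{itemize}
\item[(a)] A birational map of surfaces becomes a morphism after finitely
many blow-ups at points of indeterminacy. A birational morphism is a
composition of blow-ups.
\item[(b)] A real $(-1)$-curve, or a pair of disjoint conjugate complex
$(-1)$-curves, is the exceptional divisor of a blow-up.
\item[(c)] Suppose that a morphism from a complex surface onto $\P^1$ has a
fiber isomorphic to $\P^1$. Then every singular fiber contains a
$(-1)$-curve. If there is no singular fiber, the morphism is the ruling of a
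Hirzebruch surface.
\end{itemize}

\begin{lem}\label{lelift}
One has $X\sim Y$ if and only if there is an algebraic diffeomorphism $f$
from $X$ to $Y$. For every finite subset $F$ of $X(\R)$, such an $f$ lifts to
an algebraic diffeomorphism from $B_F(X)$ to $B_{f(F)}(Y)$.
\end{lem}

\begin{proof}
A blow-up with nonreal center is an algebraic diffeomorphism. Conversely, an
algebraic diffeomorphism is an isomorphism between Zariski neighborhoods of
the real loci, so all centers in its factorization~(a) are nonreal. It lifts
because blowing up is a local operation.
\end{proof}

The next statements are well known; compare~\cite[Lemma~3.2]{Ko}
and~\cite{Ma06}.

\begin{lem}\label{leelem}
Let $O$ be a real point of the quadric concerned.
\begin{enumerate}
\item $B_O(\S^2)\sim\P^2$.
\item $B_O(\P^1\times\P^1)$ is the blow-up of $\P^2$ at two real points.
\item $\F_d\sim\F_{d+2}$ for all $d\geq0$.
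\end{enumerate}
\end{lem}

\begin{proof}
Projection from $O$ presents the blown-up quadric as the blow-up of $\P^2$ at
two points, the images of the two complex lines through $O$. These lines are
nonreal and conjugate on $\S^2$, and real on $\P^1\times\P^1$. This gives 1
and~2. For 3, multiplication by $x_0^2+x_1^2$ is an isomorphism from
$\SO_{\P^1}(d)$ to $\SO_{\P^1}(d+2)$ away from two nonreal points of $\P^1$.
\end{proof}

\section{Minimal rational surfaces}\label{semin}

In this section $X$ is a rational surface and $K$ is its canonical class.
Recall that $H^1(X,\SO_X)=0$ and $|K|=\emptyset$. If $D$ is a nonzero
effective divisor, then $|-D|$ and $|K-D|$ are empty, so Riemann--Roch gives
\begin{equation}\label{eqrr}
h^0(K+D)\geq1+\tfrac12D\cdot(D+K),\qquad
h^0(D)\geq1+\tfrac12D\cdot(D-K).
\end{equation}

\begin{lem}\label{lerat}
The surface $X$ has the following properties.
\begin{enumerate}
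\item $X(\R)$ is nonempty and connected.
\item For every divisor $H$, the system $|H+nK|$ is empty for large $n$.
\item $\Pic(X)\neq\Z K$.
\end{enumerate}
\end{lem}

\begin{proof}
By (a) there are compositions of blow-ups $p\colon Z\to X$ and
$q\colon Z\to\P^2$. A blow-up preserves the number of components of the real
locus, whence~1.

Let $L$ be the pull-back of a line by $q$. Since $L$ is nef and $K_Z-p^*K$ is
effective, $p^*K\cdot L\leq K_Z\cdot L=-3$. Hence $p^*(H+nK)\cdot L<0$ for
large $n$, which gives~2.

A blow-up with center of degree $e\in\{1,2\}$ lowers $K^2$ by $e$, and adds
to the Picard group an orthogonal summand $\Z E$ with $E^2=-e$. So $\Pic(X)$
is a lattice. Let $\rho$ be its rank and $\Delta$ the absolute value of its
discriminant. A blow-up multiplies $\Delta\cdot2^{K^2+\rho}$ by
$e\cdot2^{1-e}=1$. Comparing with $\P^2$, we get
\[
\Delta\cdot2^{K^2+\rho}=2^{10}.
\]
If $\Pic(X)=\Z K$, then $\rho=1$, and $\Delta=K^2$ because an ample class has
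positive square. Then $\Delta\cdot2^\Delta=2^9$. This is impossible, as
$6\cdot2^6<2^9<7\cdot2^7$.
\end{proof}

Call $X$ \emph{minimal} if it contains no curve as in~(b). Contracting such a
curve lowers $\rho$, so every rational surface is obtained from a minimal one
by blow-ups. On a minimal surface,
\begin{equation}\label{eqnef}
\text{every curve $C$ with $K\cdot C<0$ is nef.}
\end{equation}
Indeed, otherwise $C^2<0$, and a complex component $\Gamma$ of $C$ satisfies
$K\cdot\Gamma<0$ and $\Gamma^2\leq C\cdot\Gamma<0$. By the genus formula
$\Gamma$ is a $(-1)$-curve. Since $C\cdot\Gamma<0$, it is equal to or
disjoint from $\overline\Gamma$, against minimality.

\begin{lem}\label{leadj}
If $X$ is minimal, it contains a nef curve $D\cong\P^1$ such that every
member of $|D|$ is a curve, and every member with more than one real point is
isomorphic to $\P^1$.
\end{lem}

\begin{proof}
If $N$ is nef and $N+K$ is effective, then $N+K$ is nef. Indeed, a curve $C$
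with $(N+K)\cdot C<0$ would have $K\cdot C<0$. It would be nef
by~\eqref{eqnef}, and so could not meet an effective divisor negatively.

Very ample classes generate $\Pic(X)$, so there is a very ample
$H\notin\Z K$ by Lemma~\ref{lerat}. By the same lemma, the sequence
$H,H+K,H+2K,\ldots$ has a first term that is not effective. The preceding
term is nonzero, effective and nef. Hence the set
\[
\mathcal A=\{D\text{ nonzero, effective and nef}\;:\;|K+D|=\emptyset\}
\]
is not empty. Choose $D\in\mathcal A$ with $H\cdot D$ least.
By~\eqref{eqrr} we have $D\cdot(D+K)\leq-2$. As $D^2\geq0$, it follows that
$K\cdot D\leq-2$ and $h^0(D)\geq2$.

Any member of $|D|$ therefore contains a curve $C$ with $K\cdot C<0$. This
curve is nef by~\eqref{eqnef}, and $|K+C|$ is empty because $|K+D|$ is. So
$C\in\mathcal A$, and by the choice of $D$ the member equals $C$.

If $C=\Gamma+\overline\Gamma$ over $\C$, the genus formula gives
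\[
-2\geq C\cdot(C+K)=2\,\Gamma\cdot(\Gamma+K)+2\,\Gamma\cdot\overline\Gamma
\geq-4+2\,\Gamma\cdot\overline\Gamma .
\]
Then $C(\R)\subseteq\Gamma\cap\overline\Gamma$ has at most one point. So a
member with two real points is geometrically irreducible, of arithmetic genus
$0$, and hence isomorphic to $\P^1$.

Such a member exists. The quotient of two independent sections of $\SO_X(D)$
is a continuous real function on some disc in $X(\R)$, and so takes some
value twice. We replace $D$ by the corresponding member.
\end{proof}

\begin{thm}[Comessatti]\label{thmin}
A minimal rational surface $X$ is isomorphic to $\P^2$, to $\S^2$, or to a
Hirzebruch surface.
\end{thm}

\begin{proof}
Take $D$ as in Lemma~\ref{leadj} and put $d=D^2\geq0$. Since
$H^1(X,\SO_X)=0$, the exact sequence
\[
0\longrightarrow\SO_X\longrightarrow\SO_X(D)\longrightarrow\SO_{\P^1}(d)
\longrightarrow0
\]
shows that $|D|$ has no base points and defines a morphism
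$\phi\colon X\to\P^{d+1}$. To be singular at one real point and to pass
through another imposes at most four linear conditions. No member of $|D|$
satisfies them, so $d\leq2$.

\medskip\noindent\emph{The case $d=1$ or $2$.}
A curve contracted by $\phi$ would map to a real point or a conjugate pair,
hence into a real hyperplane. It would be contained in a member of $|D|$, and
so equal to it, which is absurd as $D^2>0$. Thus $\phi$ is finite. Its image
spans $\P^{d+1}$ and $\deg\phi\cdot\deg\phi(X)=d$. So $\phi$ is birational
onto $\P^2$ or onto a geometrically irreducible quadric. Both are normal,
hence $\phi$ is an isomorphism onto its image. Finally, a smooth quadric with
a real point is $\S^2$ or $\F_0$.

\medskip\noindent\emph{The case $d=0$} (compare~\cite[Lemma~3.2]{Ko}).
By~(c), a singular complex fiber of $\phi$ contains a $(-1)$-curve $\Gamma$.
By minimality, $\overline\Gamma$ is different from $\Gamma$ and meets it. The
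fiber is therefore real, so it belongs to $|D|$ and equals
$\Gamma+\overline\Gamma$. From $D\cdot\Gamma=0$ we get
$\Gamma\cdot\overline\Gamma=1$, so the fiber has exactly one real point.

Let $r$ be the number of singular fibers. If $r>0$, their images cut the
circle $\P^1(\R)$ into open arcs. The complement of their $r$ real points in
$X(\R)$ is connected, so it maps into one arc. It is also dense, so all $r$
images are endpoints of that arc. Hence $r\leq2$.

We claim that $r=0$ and that $\phi$ has a real section. By~(c), contracting
one component of each singular fiber gives a complex Hirzebruch surface~$Y$.

Suppose first that $\phi$ has a complex section $E$ with $E^2<0$. In each
singular fiber, $E$ and $\overline E$ meet different components; contract the
one met by $E$. The images of $E$ and $\overline E$ in $Y$ have squares
$E^2+r$ and $E^2$, and intersection number $E\cdot\overline E$. The
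difference of two sections of $Y$ has square zero, so
\[
r=2\,(E\cdot\overline E-E^2).
\]
If $E\neq\overline E$, then $r\leq2$ forces $E^2=-1$ and
$E\cdot\overline E=0$, against minimality. So $E$ is real and $r=0$.

Suppose now that there is no such section. Then $Y=\P^1\times\P^1$. Also
$r=0$, since a horizontal section through a blown-up point would have a
strict transform of negative square. Each point lies on a unique section of
square zero, and the one through a real point is real. This proves the claim.

A smooth fibration in curves of genus $0$ with a section $E$ is the
projective bundle of $\phi_*\SO_X(E)$. Vector bundles on $\P^1$ split over
any field, so $X$ is a Hirzebruch surface.
\end{proof}

\section{Homogeneity of blow-ups of the sphere}\label{sehom}

The map below is a planar version of the twisting maps
of~\cite[Lemma~2.1]{HM}.

\begin{lem}\label{letwist}
Let $F$ be a finite subset of $\P^2(\R)$, and let $P,Q$ be real points
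outside $F$. Some algebraic diffeomorphism of $\P^2$ fixes every point of $F$
and takes $P$ to $Q$.
\end{lem}

\begin{proof}
We may assume that $P\neq Q$. Choose a line at infinity that misses
$F\cup\{P,Q\}$, and identify the real affine plane with $\C$ by $w=x+iy$. Two
circles through $P$ and $Q$ have no other common point in this plane, so one
such circle misses $F$. After a similarity it is the unit circle, and
$Q=u^2P$ with $|u|=1$. Put
\[
g(s)=1+(u-1)\prod_{a\in F}\frac{s-|a|^2}{1-|a|^2},\qquad
\lambda=\frac{g}{\overline g},\qquad
f(w)=\lambda(|w|^2)\,w,
\]
where $\overline g$ is the polynomial with conjugate coefficients. Then
$\lambda(|a|^2)=1$ for $a\in F$, and $\lambda(1)=u^2$. So $f$ fixes $F$
pointwise and $f(P)=Q$.

The rational function $\lambda$ has modulus $1$ at almost all real numbers,
so it has no pole on $\P^1(\R)$. Thus $\lambda=\alpha+i\beta$, where $\alpha$
and $\beta$ are real rational functions without poles on $\P^1(\R)$ and
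$\alpha^2+\beta^2=1$. In homogeneous coordinates,
\[
f[x:y:z]=[\alpha x-\beta y:\beta x+\alpha y:z],
\]
with $\alpha$ and $\beta$ evaluated at $[x^2+y^2:z^2]$. This is defined at
every real point of $\P^2$. Since $f$ preserves $[x^2+y^2:z^2]$, replacing
$\beta$ by $-\beta$ gives its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thhom}]
Let $X=B_F(\S^2)$. If $F$ is empty, rotations suffice. Otherwise fix a real
point $Q$ of $X$ that lies on none of the exceptional curves, and let $P$ be
any real point of $X$. Choose $O\in F$ such that $P$ does not lie over
$F'=F\setminus\{O\}$. Then
\[
X=B_{F'}\bigl(B_O(\S^2)\bigr),
\]
and $P,Q$ may be viewed as real points of $B_O(\S^2)$ outside $F'$. Now
$B_O(\S^2)\sim\P^2$ by Lemma~\ref{leelem}. So Lemma~\ref{letwist} gives an
algebraic diffeomorphism of $B_O(\S^2)$ that fixes $F'$ and takes $P$ to $Q$.
It lifts to $X$ by Lemma~\ref{lelift}.
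\end{proof}

\section{Proof of Theorem~\ref{thmain}}\label{semain}

Fix distinct real points $O_1,O_2,\ldots$ of $\S^2$. For $n\geq0$, let
$\Sigma_n$ be the blow-up of $\S^2$ at the first $n$ of them. Then
\begin{equation}\label{eqstep}
X\sim\Sigma_n\quad\Longrightarrow\quad
B_P(X)\sim\Sigma_{n+1}\ \text{ for every }P\in X(\R).
\end{equation}
Indeed, by Theorem~\ref{thhom} an algebraic diffeomorphism from $X$ to
$\Sigma_n$ can be chosen to take $P$ to $O_{n+1}$, and it lifts by
Lemma~\ref{lelift}.

Let $\mathcal C$ be the class of surfaces that are isomorphic, as models, to
one of
\begin{equation}\label{eqlist}
\P^1\times\P^1,\quad\Sigma_0,\quad\Sigma_1,\quad\Sigma_2,\quad\ldots
\end{equation}
By Lemma~\ref{leelem} and~\eqref{eqstep},
\[
\P^2\sim\Sigma_1,\qquad\F_1\sim\Sigma_2,\qquad
B_O(\P^1\times\P^1)\sim\Sigma_3\ \text{ for every real point }O.
\]
The last relation, together with~\eqref{eqstep} and Lemma~\ref{lelift}, shows
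that $\mathcal C$ is closed under blow-ups at real points. It is closed under
the other blow-ups by definition. It contains $\P^2$ and $\S^2$, and it
contains all $\F_d$ since $\F_d\sim\F_{d+2}$. By Theorem~\ref{thmin}, it
contains every minimal rational surface, and therefore every rational
surface.

The real loci of the surfaces~\eqref{eqlist} are the torus, the sphere, and
the connected sums of $n\geq1$ real projective planes. By the classification
of compact surfaces, these are pairwise nonhomeomorphic, and the only
surfaces missing are the orientable ones of genus at least $2$. Both
statements of the theorem follow.\qed

\end{document}
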